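\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}
\begin{frontmatter}

\title{A Short Proof that Noise Prevents Singularities\\ in Linear Transport Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedrizzi and Flandoli showed that a linear transport equation with Brownian transport noise and a merely integrable drift preserves Sobolev regularity. We give a short proof from It\^o's formula and the elementary bounds on the heat semigroup. It rests on one pointwise moment estimate for linear ODEs along the characteristics. This estimate both bounds the derivatives of the approximating flows and makes them converge strongly, so that no transformation of the drift and no compactness argument is needed.
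\end{abstract}

\begin{keyword}
stochastic transport equation \sep regularization by noise \sep integrable drift \sep Feynman--Kac formula
\MSC[2020] 60H15 \sep 60H10 \sep 35R60
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathcal F,\mathcal F_t,\PP)$ satisfying the usual conditions. We study the Stratonovich equation
\begin{equation}\label{SPDE}
\dd u+b\cdot\nabla u\dd t+\sigma\nabla u\circ\dd W=0,\qquad u|_{t=0}=u_0,
\end{equation}
on $[0,T]\times\R^d$, where the drift $b$, the constant $\sigma$ and the datum $u_0$ are deterministic. Without noise, the characteristics of a non-Lipschitz drift can merge, and a smooth datum can then develop a jump. Fedrizzi and Flandoli \cite{FF} proved that noise rules this out under the condition of Krylov and R\"ockner \cite{KR},
\begin{equation}\label{pq}
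b\in L^q_p:=L^q\big(0,T;L^p(\R^d)\big),\qquad p,q\ge2,\qquad \kappa:=1-\frac dp-\frac2q>0 .
\end{equation}
As in \cite{FF}, where $b$ is approximated in norm by smooth fields, the exponents are finite. (The case $q=\infty$ follows by lowering $q$.) Our aim is a short proof of their theorem. The notion of solution is theirs, and is recalled in Definition \ref{def}.

\begin{theorem}\label{main}
Let $\sigma\ne0$, assume (\ref{pq}), and let $u_0\in\bigcap_{r\ge1}W^{1,r}(\R^d)$. Then (\ref{SPDE}) has a unique weakly differentiable solution $u$. For every $t\in[0,T]$,
\[
\PP\Big(u(t,\cdot)\in\bigcap_{r\ge1}W^{1,r}(\R^d)\Big)=1,
\]
and for every $r\ge1$ there is a constant $C=C(d,p,q,r,T,\sigma,\|b\|_{L^q_p})$ such that
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\E\|u(t)\|_{W^{1,r}}^r\le C\|u_0\|_{W^{1,r}}^r .
\end{equation}
\end{theorem}

In particular $u(t,\cdot)$ is almost surely H\"older continuous of every order less than one. We also recover the formula $u(t,\cdot)=u_0\circ\phi_t^{-1}$ of \cite{FF}, where $\phi$ is the stochastic flow of characteristics.

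Three routes to such results are known. The proof in \cite{FF} starts from the flow built in \cite{FF2}. It uses a Zvonkin transformation, maximal $L^q_p$ regularity, exponential moments of additive functionals and weak compactness; see \cite{Zha} for a recent extension to equations with jumps. Mohammed, Nilssen and Proske \cite{MNP}, for bounded drifts, and Rezakhanlou \cite{Rez}, under (\ref{pq}), bound the derivative of the flow by Girsanov's theorem and estimates of iterated integrals in the manner of Davie \cite{Dav}. The most direct route, and the closest to ours, is that of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. They observed that the moments of $\nabla u$ solve a closed parabolic system, in which the derivative can be moved off $b$ by integration by parts. Weighted energy estimates and compactness then give local Sobolev regularity. This method has been extended to form-bounded coefficients in \cite{KSS} and \cite{LZ}.

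We take the moment system and the integration by parts from \cite{BFGM}, but we do not integrate in space. The squared norm of the solution of the system is a subsolution of a \emph{scalar} heat equation whose coefficients contain no derivative of $b$. Duhamel's formula then bounds it at every point (Lemma \ref{key}). This amounts to using the backward heat kernel as the weight in the energy estimate, a familiar device (see e.g.\ \cite{Str}), followed by an absorption argument like Khasminskii's \cite{Kha}.

The estimate holds for any linear ODE along the characteristics whose matrix is a divergence. It therefore applies also to the equations for \emph{differences} of flows and of their derivatives. As a result, the smooth approximations of (\ref{SPDE}) form a Cauchy sequence in the very space in which solutions are defined. This gives at once the global integrability and the time continuity of $\nabla u$ that the definition requires. As far as we know, these two uses of the moment system are new. For uniqueness we keep the idea of \cite{FF} of looking at $\E[u^2]$ (see also \cite{AF}), and conclude with the same heat kernel bound. Our argument needs $\kappa>0$, so it does not reach the critical case treated in \cite{BFGM}.

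Section \ref{sec2} contains the moment estimate and its consequences for smooth flows. Existence is proved in Section \ref{sec3} and uniqueness in Section \ref{sec4}. These sections use no result on equations with irregular coefficients. The representation formula is derived in the Appendix.

\section{Moment Estimates and Convergence of Smooth Flows}\label{sec2}

Replacing $u(t,x)$ by $u(t,\sigma x)$ and $b(t,x)$ by $\sigma^{-1}b(t,\sigma x)$, we assume from now on that $\sigma=1$. We write $\|\cdot\|$ for the norm of $L^q_p$ and $\|\cdot\|_r$ for that of $L^r(\R^d)$. Vectors and matrices carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. A coefficient on $[0,T]\times\R^d$ is called \emph{smooth} if it is $C^\infty$ and has compact support.

Let $P_\tau=e^{\tau\Delta/2}$. By Young's convolution inequality,
\begin{equation}\label{heat}
\|\nabla^jP_\tau f\|_\beta\le C\tau^{-\frac j2-\frac d2(\frac1\alpha-\frac1\beta)}\|f\|_\alpha,
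\qquad j=0,1,\quad 1\le\alpha\le\beta\le\infty .
\end{equation}
Since $\kappa>0$, H\"older's inequality in time gives, for $\lambda>0$ and $s\in[0,T]$,
\begin{align}
\int_0^Te^{-\lambda|t-s|}\,|t-s|^{-\frac dp}\,\|g(t)\|_p^2\dd t&\le C\lambda^{-\kappa}\|g\|^2,\label{small1}\\
\int_0^Te^{-\lambda|t-s|}\,|t-s|^{-\frac12-\frac d{2p}}\,\|g(t)\|_p\dd t&\le C\lambda^{-\kappa/2}\|g\|.\label{small2}
\end{align}

For a smooth drift $b$, the equation
\begin{equation}\label{flow}
X_{s,t}(x)=x+\int_s^tb(\tau,X_{s,\tau}(x))\dd\tau+W_t-W_s
\end{equation}
is, for each $\omega$, a classical ODE for $X_{s,t}-W_t$. We solve it for all $s,t\in[0,T]$, in either order. The map $X_{s,t}$ is a diffeomorphism with inverse $X_{t,s}$. A dot will denote the derivative in $t$.

\begin{lemma}\label{key}
Let $b$ be a smooth drift, let $a,c_1,\dots,c_d$ be smooth $N\times N$ matrix fields, and put $A=a+\sum_i\partial_ic_i$. Suppose that
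\[
|b|\le g,\qquad |c_i|\le g,\qquad |a|\le1+g^2
\]
for a function $g$ with $\|g\|\le K$. Given $s$ and $x$, let $M$ solve
\[
\dot M_t=A(t,X_{s,t}(x))M_t,\qquad M_s=I .
\]
Then $\E|M_t|^m\le C$ for all $t\in[0,T]$ and $m\ge1$, where $C$ depends only on $d,p,q,T,K,N,m$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (the moment system). We may take $m$ to be an even integer. We may also take $t\ge s$. Indeed, reversing time at $s$ replaces $b$ and $A$ by $-b(s-\cdot)$ and $-A(s-\cdot)$, and $W$ by the Brownian motion $W_{s-\cdot}-W_s$.

The tensor power $M^{\otimes m}$ solves the same kind of ODE as $M$, with matrix
\[
\tilde A=\sum_{j=1}^mI^{\otimes(j-1)}\otimes A\otimes I^{\otimes(m-j)}=\tilde a+\sum_i\partial_i\tilde c_i,
\]
where $|\tilde c_i|\le Cg$ and $|\tilde a|\le C(1+g^2)$. Fix $t$ and let the matrix field $V$ solve
\begin{equation}\label{system}
\partial_\tau V+\tfrac12\Delta V+b\cdot\nabla V+V\tilde A=0\quad\text{on }[0,t]\times\R^d,\qquad V(t)=I .
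\end{equation}
The coefficients are smooth, so $V$ exists and is bounded together with all its derivatives. By It\^o's formula, $V(\tau,X_{s,\tau}(x))M_\tau^{\otimes m}$ is a martingale on $[s,t]$. Hence $V(s,x)=\E M_t^{\otimes m}$. Since $m$ is even, $|M_t|^m$ is a sum of $N^m$ entries of $M_t^{\otimes m}$. It is therefore enough to bound $w:=|V|^2$.

\textbf{Step 2} (a scalar inequality). By (\ref{system}),
\[
-\big(\partial_\tau+\tfrac12\Delta\big)w=-|\nabla V|^2+2\langle V,\,b\cdot\nabla V+V\tilde a\rangle+2\sum_i\langle V,V\partial_i\tilde c_i\rangle .
\]
In the last sum we write
\[
\langle V,V\partial_i\tilde c_i\rangle=\partial_i\langle V,V\tilde c_i\rangle-\langle\partial_iV,V\tilde c_i\rangle-\langle V,(\partial_iV)\tilde c_i\rangle ,
\]
and we set $F_i=2\langle V,V\tilde c_i\rangle$. Apart from $-|\nabla V|^2$ and $\Div F$, all terms are now bounded by $Cg|V||\nabla V|+C(1+g^2)w$. Using $Cg|V||\nabla V|\le|\nabla V|^2+C^2g^2w$, we obtain
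\begin{equation}\label{sub}
-\big(\partial_\tau+\tfrac12\Delta\big)w\le C(1+g^2)\,w+\Div F,\qquad |F|\le Cg\,w .
\end{equation}

\textbf{Step 3} (Duhamel's formula). The heat semigroup preserves positivity, so (\ref{sub}) gives, for every $s\in[0,t]$,
\[
w(s)\le|I|^2+\int_s^t\Big(CP_{\tau-s}\big[(1+g^2)w\big](\tau)+\Div P_{\tau-s}F(\tau)\Big)\dd\tau .
\]
Apply (\ref{heat}) with $\beta=\infty$, taking $\alpha=p/2$ for $g^2w$ and $\alpha=p$ for $F$. The integrand is at most
\[
C\Big(1+(\tau-s)^{-\frac dp}\|g(\tau)\|_p^2+(\tau-s)^{-\frac12-\frac d{2p}}\|g(\tau)\|_p\Big)\|w(\tau)\|_\infty .
\]
By (\ref{small1}) and (\ref{small2}), the finite number $\Lambda=\sup_{s\le t}e^{-\lambda(t-s)}\|w(s)\|_\infty$ satisfies
\[
\Lambda\le|I|^2+C\big(\lambda^{-1}+K^2\lambda^{-\kappa}+K\lambda^{-\kappa/2}\big)\Lambda .
\]
Choose $\lambda$ so that the coefficient of $\Lambda$ on the right is at most $1/2$. Then $w\le2|I|^2e^{\lambda T}$.
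\end{proof}

Now let $b$ satisfy (\ref{pq}), and fix smooth drifts $b_n\to b$ in $L^q_p$ with $\|b_n\|\le\|b\|+1$. Let $X^n_{s,t}$ be their flows and $J^n_{s,t}=\nabla X^n_{s,t}$. For a family of random variables $Y=(Y_{s,t}(x))$ put
\[
[Y]_m=\sup_{s,t\in[0,T]}\ \sup_{x\in\R^d}\big(\E|Y_{s,t}(x)|^m\big)^{1/m}.
\]

\begin{lemma}\label{flows}
For every $m\ge1$, with $C$ depending only on $d,p,q,T,\|b\|,m$:
\begin{itemize}
\item[i)] $[J^n]_m+[(J^n)^{-1}]_m\le C$;
\item[ii)] $[X^n-X^k]_m\le C\|b_n-b_k\|$ and $[X^n-x]_m\le C$;
\item[iii)] $[J^n-J^k]_m\to0$ as $n,k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The Jacobian matrix of a vector field $f$ is $\nabla f=\sum_i\partial_i(fe_i^\top)$. Thus Lemma \ref{key} applies to every matrix $A$ whose blocks are such Jacobians, or their transposes, with $f$ bounded in $L^q_p$.

i) The matrices $J^n$ and $((J^n)^{-1})^\top$ solve the linear ODEs along $X^n$ with $A=\nabla b_n$ and $A=-(\nabla b_n)^\top$ respectively.

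ii) Write $b_n-b_k=\delta f$, where $\delta=\|b_n-b_k\|$ and $\|f\|=1$; there is nothing to prove if $\delta=0$. For $\theta\in[0,1]$ let $X^\theta$ be the flow of $b^\theta=b_k+\theta\delta f$. Then $Z=\delta^{-1}\partial_\theta X^\theta$ vanishes at $t=s$ and solves
\[
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}Z\\1\end{pmatrix}
=\begin{pmatrix}\nabla b^\theta&f\\0&0\end{pmatrix}(t,X^\theta)\begin{pmatrix}Z\\1\end{pmatrix}.
\]
Lemma \ref{key}, with the block $f$ as $a$ and $g=|b^\theta|+|f|$, gives $[Z]_m\le C$. Integration in $\theta$ proves the first bound. The second follows by replacing $b_k$ with the zero drift, whose flow is $x+W_t-W_s$.

iii) Let $J^{n,l}$ solve $\dot J^{n,l}=\nabla b_l(t,X^n)J^{n,l}$ with value $I$ at $t=s$. Write $b_n-b_l=\delta f$ as above. Then $D=\delta^{-1}(J^n-J^{n,l})$ vanishes at $t=s$ and solves
\[
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}D\\J^{n,l}\end{pmatrix}
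=\begin{pmatrix}\nabla b_n&\nabla f\\0&\nabla b_l\end{pmatrix}(t,X^n)\begin{pmatrix}D\\J^{n,l}\end{pmatrix}.
\]
Lemma \ref{key}, with $g=|b_n|+|b_l|+|f|$, gives $[J^n-J^{n,l}]_m\le C\|b_n-b_l\|$. On the other hand, $\nabla b_l$ is bounded and Lipschitz, so Gronwall's lemma gives $[J^{n,l}-J^{k,l}]_m\le C_l[X^n-X^k]_m$. Together with ii), these bounds yield
\[
[J^n-J^k]_m\le C\|b_n-b_l\|+C_l\|b_n-b_k\|+C\|b_k-b_l\| .
\]
Let $n,k\to\infty$, and then $l\to\infty$.
\end{proof}

\section{Existence of Weakly Differentiable Solutions}\label{sec3}

For $1\le r<\infty$ consider the Banach space
\[
\X_r=C\big([0,T];L^r(\Omega;W^{1,r}(\R^d))\big).
\]
The following is the definition of \cite[Section 3]{FF}, written for $\sigma=1$.

\begin{definition}\label{def}
A measurable function $u:\Omega\times[0,T]\times\R^d\to\R$ is a weakly differentiable solution of (\ref{SPDE}) if:
\begin{enumerate}
\item the process $\int u(t,x)\zeta(x)\dd x$ is progressively measurable for every $\zeta\in C_c^\infty(\R^d)$;
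\item $u(t,\cdot)\in\bigcap_{r\ge1}W^{1,r}_{loc}$ almost surely for each $t$, and $u,\nabla u$ belong to $C([0,T];L^r(\Omega\times\R^d))$ for every $r\ge1$;
\item for every $\zeta\in C_c^\infty(\R^d)$ and every $t$, almost surely,
\begin{equation}\label{weak}
\begin{split}
\int u(t)\zeta\dd x={}&\int u_0\zeta\dd x+\int_0^t\!\!\int\big(\tfrac12u\,\Delta\zeta-\zeta\,b\cdot\nabla u\big)\dd x\dd s\\
&+\int_0^t\Big(\int u\,\nabla\zeta\dd x\Big)\cdot\dd W_s .
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

Condition 2 says exactly that $u\in\X_r$ for all $r\ge1$. It implies the almost sure regularity stated in Theorem \ref{main}, because it suffices to intersect over integer $r$.

\begin{theorem}\label{exist}
Under the assumptions of Theorem \ref{main} there is a weakly differentiable solution satisfying (\ref{bound}).
\end{theorem}

\begin{proof}
For $f\in C_c^\infty(\R^d)$ define $S_nf(t,x)=f(X^n_{t,0}(x))$. This random field is adapted, since $X^n_{t,0}$ depends only on the path of $W$ up to time $t$.

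\textbf{Step 1} (uniform bound). Substitute $x=X^n_{0,t}(y)$ and write $J=J^n_{0,t}(y)$. Then $\nabla S_nf(t,x)=(J^{-1})^\top\nabla f(y)$ and $0<\det J\le|J|^d$. By Lemma \ref{flows} i),
\begin{equation}\label{unif}
\begin{split}
\E\|S_nf(t)\|_{W^{1,r}}^r&\le\int\big(|f|^r+|\nabla f|^r\big)(y)\ \E\big[(1+|J^{-1}|^r)|J|^d\big]\dd y\\
&\le C\|f\|_{W^{1,r}}^r .
\end{split}
\end{equation}

\textbf{Step 2} (convergence for smooth data). Let $f$ be supported in the ball $B_R$, and put
\[
H_n=(S_nf,\nabla S_nf)=\Big(f(X^n_{t,0}),\ (J^n_{t,0})^\top\nabla f(X^n_{t,0})\Big).
\]
Since $f$ and $\nabla f$ are bounded and Lipschitz, Lemma \ref{flows} shows that
\[
\sup_{t,x}\E|H_n(t,x)-H_k(t,x)|^r\to0\qquad\text{as }n,k\to\infty .
\]
Moreover, $H_n(t,x)=0$ unless $|X^n_{t,0}(x)-x|\ge|x|-R$. By the Cauchy--Schwarz and Chebyshev inequalities and Lemma \ref{flows} i), ii),
\[
\sup_{n,t}\E|H_n(t,x)|^r\le C_{f}(1+|x|)^{-d-1}.
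\]
For fixed $n$ and $x$, the process $H_n(\cdot,x)$ is continuous and bounded by a constant. Dominated convergence in $x$ now shows that $S_nf\in\X_r$ and that $(S_nf)$ is a Cauchy sequence in $\X_r$.

\textbf{Step 3} (construction of $u$). By cutting off and mollifying, choose $f_n\in C_c^\infty(\R^d)$ converging to $u_0$ in every $W^{1,r}$. Put $u_n=S_nf_n$. By (\ref{unif}), for every $l$,
\[
\|u_n-u_k\|_{\X_r}\le C\|f_n-f_l\|_{W^{1,r}}+\|S_nf_l-S_kf_l\|_{\X_r}+C\|f_k-f_l\|_{W^{1,r}} .
\]
By Step 2, $u_n$ therefore converges in every $\X_r$. Its limit $u$ satisfies condition 2 and (\ref{bound}).

To fix a version of $u$, pass to a subsequence with $\sum_n\|u_{n+1}-u_n\|_{\X_{2d}}<\infty$. Define $u(t,\cdot,\omega)$ as the limit of $u_n(t,\cdot,\omega)$ in $W^{1,2d}$ when this limit exists, and as $0$ otherwise. For each $t$ the limit exists almost surely. Each $u_n$ is a continuous adapted process with values in $W^{1,2d}\subset C_b(\R^d)$. Hence $u$ is jointly measurable and satisfies condition 1.

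\textbf{Step 4} (the equation). Write $X_t=X^n_{0,t}(y)$ and $\rho_t=\det J^n_{0,t}(y)$, so that $\dot\rho_t=\Div b_n(t,X_t)\rho_t$. We have $\int u_n(t)\zeta\dd x=\int f_n(y)\zeta(X_t)\rho_t\dd y$, and It\^o's formula gives
\[
\dd\big(\zeta(X_t)\rho_t\big)=\big(\Div(b_n\zeta)+\tfrac12\Delta\zeta\big)(t,X_t)\,\rho_t\dd t+\rho_t\nabla\zeta(X_t)\cdot\dd W_t .
\]
Integrate against $f_n(y)\dd y$; the integrands are bounded, so the stochastic Fubini theorem applies. Returning to the variable $x$ and integrating by parts, we obtain (\ref{weak}) for $u_n$, with drift $b_n$ and datum $f_n$.

Every term converges in $L^1(\Omega)$. For the terms without the drift, use convergence in $\X_2$ and the It\^o isometry. For the drift term, with $p'=p/(p-1)$,
\[
\E\int_0^T\!\!\|b_n\cdot\nabla u_n-b\cdot\nabla u\|_1\dd t\le C\|b_n-b\|\,\|u_n\|_{\X_{p'}}+C\|b\|\,\|u_n-u\|_{\X_{p'}}\to0 .
\]
Thus $u$ satisfies (\ref{weak}).
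\end{proof}

\section{Uniqueness of Weakly Differentiable Solutions}\label{sec4}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{uniq}
Assume (\ref{pq}). Two weakly differentiable solutions with the same datum coincide almost surely at every time.
\end{theorem}

\begin{proof}
Their difference $u$ is a solution with datum $0$. Put $v=\E[u^2]$. By condition 2, $\nabla v=2\E[u\nabla u]$ and $v\in C([0,T];W^{1,2})$.

\textbf{Step 1} (equation for $v$). Let $h=b\cdot\nabla u$. Since $p\ge2$, H\"older's inequality gives $h\in L^1(0,T;L^{3/2}(\Omega\times\R^d))$. Denote mollification in $x$ by a superscript $\eps$. Taking a translated mollifier as $\zeta$ in (\ref{weak}), we get for each $x$
\[
\dd u^\eps=\big(\tfrac12\Delta u^\eps-h^\eps\big)\dd t-\nabla u^\eps\cdot\dd W .
\]
By It\^o's formula,
\[
\dd(u^\eps)^2=\big(\tfrac12\Delta(u^\eps)^2-2u^\eps h^\eps\big)\dd t-2u^\eps\nabla u^\eps\cdot\dd W .
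\]
All moments of $u^\eps$ and of its spatial derivatives are bounded, so the stochastic integral has mean zero. Take expectations and let $\eps\to0$. We have $h^\eps\to h$ in $L^1(0,T;L^{3/2}(\Omega\times\R^d))$, while $u^\eps(t)\to u(t)$ in $L^2\cap L^3(\Omega\times\R^d)$, boundedly in $t$. Hence, in the sense of distributions,
\[
\partial_tv=\tfrac12\Delta v-b\cdot\nabla v,\qquad v(0)=0 .
\]

\textbf{Step 2} (conclusion). Let $1/\alpha=1/2+1/p$, so that $1\le\alpha\le2$ and $b\cdot\nabla v\in L^1(0,T;L^\alpha)$. Duhamel's formula reads
\[
v(t)=-\int_0^tP_{t-s}(b\cdot\nabla v)(s)\dd s .
\]
By (\ref{heat}),
\[
\|\nabla v(t)\|_2\le C\int_0^t(t-s)^{-\frac12-\frac d{2p}}\,\|b(s)\|_p\,\|\nabla v(s)\|_2\dd s .
\]
By (\ref{small2}), the finite number $\Lambda=\sup_te^{-\lambda t}\|\nabla v(t)\|_2$ satisfies $\Lambda\le C\lambda^{-\kappa/2}\|b\|\Lambda$. For large $\lambda$ this forces $\Lambda=0$. Thus $\nabla v=0$, and Duhamel's formula gives $v=0$.
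\end{proof}

\section{Appendix: The Representation Formula}

Lemmas \ref{key} and \ref{flows} also produce the flow of characteristics for the irregular drift.

\begin{proposition}
Under the assumptions of Theorem \ref{main} there are random homeomorphisms $\phi_t$ of $\R^d$ with the following properties.
\begin{itemize}
\item[i)] For each $t$, almost surely, $\phi_t$ and $\phi_t^{-1}$ belong to $\bigcap_{r\ge1}W^{1,r}_{loc}$, and $u(t,\cdot)=u_0\circ\phi_t^{-1}$.
\item[ii)] For each $x$, the process $\phi_t(x)$ has a continuous adapted modification $X$ such that
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(s,X_s)\dd s+W_t,\qquad \int_0^T|b(s,X_s)|^2\dd s<\infty\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
i) By Lemma \ref{flows}, the sequences $X^n_{0,t}$ and $X^n_{t,0}$ are Cauchy in $L^m(\Omega;W^{1,m}(B_R))$ for all $m$ and $R$. By Morrey's inequality, along a subsequence they converge locally uniformly, almost surely. Their limits are continuous and inverse to each other; call them $\phi_t$ and $\phi_t^{-1}$. Since $f_n\to u_0$ uniformly, we can pass to the limit in $u_n(t)=f_n\circ X^n_{t,0}$.

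ii) Write $X^n_t=X^n_{0,t}(x)$. Let $f$ be smooth with $\|f\|=1$. Apply Lemma \ref{key} with $c_i=0$, $g=|b_n|+|f|$ and
\[
a=\begin{pmatrix}0&|f|^2\\0&0\end{pmatrix}.
\]
The upper right entry of $M_T$ is $\int_0^T|f(t,X^n_t)|^2\dd t$. By homogeneity, for every smooth $f$,
\begin{equation}\label{occ}
\E\int_0^T|f(t,X^n_t)|^2\dd t\le C\|f\|^2 .
\end{equation}
By Lemma \ref{flows} ii), $X^n_t$ converges in $L^2(\Omega)$, uniformly in $t$, to a progressively measurable modification $X_t$ of $\phi_t(x)$. Thus (\ref{occ}) holds for $X$ and smooth $f$. The expected occupation measure of $(t,X_t)$ is therefore absolutely continuous, and Fatou's lemma extends (\ref{occ}) for $X$ to all Borel $f\in L^q_p$. In the norm of $L^2(\Omega\times[0,T])$, the distance between $b_n(t,X^n_t)$ and $b(t,X_t)$ is then at most
\[
C\|b_n-b_l\|+C_l[X^n-X^l]_1^{\,0}\,\sup_t\big(\E|X^n_t-X_t|^2\big)^{1/2}+C\|b_l-b\|,
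\]
where the coefficient of the middle term is just a constant depending on the Lipschitz constant of $b_l$. This tends to zero as $n\to\infty$ and then $l\to\infty$. Passing to the limit in (\ref{flow}) gives (\ref{SDE}) for each $t$, and its right-hand side is the continuous modification.
\end{proof}

Under (\ref{pq}), any two continuous adapted processes satisfying (\ref{SDE}) are indistinguishable \cite[Theorem 2.1]{KR}. The flow of \cite{FF2}, in terms of which the formula is stated in \cite{FF}, consists of such processes and is continuous in $x$. Hence it agrees with $\phi_t$ almost surely for each $t$. This identification is the only place where we use \cite{KR} or \cite{FF2}.

\begin{thebibliography}{99}

\bibitem{AF} S. Attanasio, F. Flandoli, \textit{Renormalized solutions for stochastic transport equations and the regularization by bilinear multiplicative noise}, Comm. Partial Differential Equations 36 (2011) 1455--1474.

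\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, \textit{Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness}, Electron. J. Probab. 24 (136) (2019) 1--72.

\bibitem{Dav} A.M. Davie, \textit{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{FF} E. Fedrizzi, F. Flandoli, \textit{Noise prevents singularities in linear transport equations}, J. Funct. Anal. 264 (6) (2013) 1329--1354.

\bibitem{FF2} E. Fedrizzi, F. Flandoli, \textit{H\"older flow and differentiability for SDEs with nonregular drift}, Stoch. Anal. Appl. 31 (2013) 708--736.

\bibitem{Kha} R.Z. Khasminskii, \textit{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959) 309--318.

\bibitem{KSS} D. Kinzebulatov, Yu.A. Sem\"enov, R. Song, \textit{Stochastic transport equation with singular drift}, arXiv:2102.10610.

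\bibitem{KR} N.V. Krylov, M. R\"ockner, \textit{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields 131 (2005) 154--196.

\bibitem{LZ} D. Luo, G. Zhao, \textit{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128.

\bibitem{MNP} S.-E.A. Mohammed, T.K. Nilssen, F.N. Proske, \textit{Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation}, Ann. Probab. 43 (2015) 1535--1576.

\bibitem{Rez} F. Rezakhanlou, \textit{Regular flows for diffusions with rough drifts}, arXiv:1405.5856.

\bibitem{Str} M. Struwe, \textit{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988) 485--502.

\bibitem{Zha} M. Zhang, \textit{Regularity preservation for jump-type stochastic transport equations with singular drift}, arXiv:2608.18688.

\end{thebibliography}
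\end{document}
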